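\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lema}[theo]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Sign}{\operatorname{Sign}}
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}
\title{{\Large Symmetric products of surfaces\\
and interior cohomology}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M_{g,k}$ be the orientable surface of genus $g$ with $k\geq 1$
punctures. Blagojevi\'c, Gruji\'c and \v Zivaljevi\'c proved that the
symmetric products $SP^m(M_{g,k})$ and $SP^m(M_{g',k'})$ are homotopy
equivalent but not homeomorphic if $2g+k=2g'+k'$, $g\neq g'$ and
$\max\{g,g'\}\geq m/2$. We prove this by a dimension count, valid for
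even and odd $m$ alike: the natural map $H^m_c\to H^m$ for
$SP^m(M_{g,k})$ has rank $\binom{2g}{m}$. Their cycle index formula for
the signature follows from the same computation by taking a trace. We
also give a short proof of Gugnin's theorem that the bound on the genus
can be dropped.
\end{abstract}

\section{Introduction}
\label{intro}

The symmetric product $SP^m(M)=M^m/S_m$ of a surface $M$ is a manifold
of dimension $2m$. More generally, each subgroup $G\subset S_m$ defines
a $G$-symmetric product $SP^m_G(M)=M^m/G$. Throughout, $m\geq 1$, and
$M_{g,k}$ is the closed oriented surface $M_g$ of genus $g$ with
$k\geq 1$ points removed.

The homotopy type of $SP^m(M_{g,k})$ depends only on $m$ and $2g+k$. The
problem of recovering $g$ from its topological type was raised in
\cite{BGZ03}, in connection with the commutative vector valued groups of
Tren\v cevski and Dimovski \cite{TD}. We consider it in the following
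form.

\medskip\noindent
{\bf Questions:}
\begin{enumerate}
\item[(A)] Is there an invariant of $SP^m(M_{g,k})$ which detects the
genus and can be read off directly from the surface?
\item[(B)] How much more is needed if $g$ is small compared with $m$?
\end{enumerate}

Our answer to (A) gives a short proof of the main theorem of
\cite{BGZ03}.

\begin{theo}{\rm (Blagojevi\'c, Gruji\'c, \v Zivaljevi\'c)}
\label{main}
Suppose that $k,k'\geq 1$ and
\begin{itemize}
\item $2g+k=2g'+k'$,
\item $g\neq g'$ and $\max\{g,g'\}\geq m/2$.
\end{itemize}
Then $SP^m(M_{g,k})$ and $SP^m(M_{g',k'})$ are homotopy equivalent and
are not homeomorphic. Such pairs of surfaces exist for every $m$.
\end{theo}

Cohomology has real coefficients unless stated otherwise. The
{\em interior cohomology} of a locally compact space $Y$ is the image
\[
I^*(Y)=\operatorname{Im}\bigl(j:H^*_c(Y)\longrightarrow H^*(Y)\bigr)
\]
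of the map which forgets that supports are compact. It is a homeomorphism
invariant by its definition. It is not a homotopy invariant, and for a
punctured surface it retains the handles and discards the punctures.
Theorem~\ref{main} rests on the following computation alone.

\begin{theo}
\label{interior}
The space $V=I^1(M_{g,k})$ has dimension $2g$. For each $G\subset S_m$,
pullback to $(M_{g,k})^m$ identifies $I^m(SP^m_G(M_{g,k}))$ with
\[
W_G=\{w\in V^{\otimes m}\mid \pi w=\sgn(\pi)\,w
\mbox{ for all }\pi\in G\},
\]
where $\pi$ permutes the tensor factors. In particular,
\begin{equation}
\label{dim}
\dim I^m(SP^m(M_{g,k}))=\binom{2g}{m}.
\end{equation}
\end{theo}

We do not need signatures for Theorem~\ref{main}, but the signature
formula of \cite{BGZ03} comes out as well. Recall that the {\em cycle
index} of $G$ is
$Z(G;x_1,x_2,\ldots)=|G|^{-1}\sum_{\pi\in G}\prod_c x_{|c|}$, where $c$
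runs over the cycles of $\pi$ and $|c|$ is the length of $c$.

\begin{cor}{\rm (\cite{BGZ03})}
\label{sign}
For each $G\subset S_m$,
\begin{equation}
\label{sign-G}
\Sign(SP^m_G(M_{g,k}))=Z(G;0,-2g,0,-2g,\ldots).
\end{equation}
In particular, $\Sign(SP^{2n}(M_{g,k}))=(-1)^n\binom{g}{n}$.
\end{cor}

Question (B) concerns the range $2g<m$, where (\ref{dim}) vanishes.
Gugnin showed that there the second Stiefel--Whitney class suffices. We
give a short proof of his result too.

\begin{theo}{\rm (Gugnin \cite{Gug16}, see also \cite{Gug24})}
\label{gugnin}
Let $m\geq 2$, $N\geq 0$ and $k,k'\geq 1$. If $SP^m(M_{g,k})\times\R^N$
and $SP^m(M_{g',k'})\times\R^N$ are homeomorphic, then $g=g'$.
\end{theo}

Let us recall the earlier arguments. In \cite{BGZ03}, formula
(\ref{sign-G}) is derived from the equivariant signatures of cyclic
permutations. This settles Theorem~\ref{main} for even $m$. For odd $m$
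the authors pass to $SP^2(SP^m(M_{g,k}))$ and apply P\'olya's theorem on
wreath products, obtaining the signature $-\frac12\binom{2g}{m}$. In
\cite{BGZ05} they compute the homology of the end of $SP^m(M_{g,k})$ by
means of arrangements and diagrams of spaces. That computation is the
closest to ours in content, since $j$ fits into a long exact sequence
with the cohomology of the end. The proof of Theorem~\ref{gugnin} in
\cite{Gug16} uses Ong's determination of the homotopy type \cite{Ong},
Macdonald's formula for the Chern classes of $SP^m(M_g)$ \cite{Mac62b},
and smoothing theory. Chernykh and Gugnin \cite{CG} have extended the
classification to non-orientable surfaces, which we do not treat.

Our tools are classical. Computing the cohomology of a symmetric product
as the invariant part of a tensor power is Macdonald's method
\cite{Mac62a}. Maxim, Saito and Sch\"urmann \cite[Theorem~2]{MSS} apply
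it to possibly degenerate pairings on $H^*_c$, and obtain a general
signature formula which covers the case $G=S_m$ of (\ref{sign-G}). The
simplification offered here is to apply the method to the map $j$ and
to record only the rank. The whole proof of Theorem~\ref{main} then
consists of Section~\ref{sec:interior} and the first paragraph of
Section~\ref{sec:nonhomeo}.

\subsection{Interior cohomology of $G$-symmetric products}
\label{sec:interior}

Besides Poincar\'e duality, we use two textbook facts.

\begin{enumerate}
\item[(K)] {\em K\"unneth formula} \cite[\S5]{BT}. For a manifold $M$ of
finite type, the cross products $H^*(M)^{\otimes m}\to H^*(M^m)$ and
$H^*_c(M)^{\otimes m}\to H^*_c(M^m)$ are isomorphisms. Both are given by
the exterior product of forms, so they identify $j_{M^m}$ with
$j_M^{\otimes m}$.

\item[(T)] {\em Transfer} \cite[\S II.19]{Bre}. If a finite group $G$
acts smoothly on a manifold $Y$, the quotient map $q$ induces
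isomorphisms $H^*(Y/G)\cong H^*(Y)^G$ and
$H^*_c(Y/G)\cong H^*_c(Y)^G$. They commute with $j$, by naturality.
\end{enumerate}

\noindent{\bf Proof of Theorem~\ref{interior}:}
The surface $M=M_{g,k}$ is connected and not compact, so $H^0_c(M)=0$ and
$H^2(M)=0$. Hence $I^*(M)=V$ is concentrated in degree one. By Poincar\'e
duality, $\dim V$ is the rank of the intersection form on $H_1(M)$. This
rank is $2g$, because $H_1(M)$ has a basis consisting of $g$ symplectic
pairs of loops and $k-1$ loops around punctures, and the latter have zero
intersection with every class.

The image of a tensor product of linear maps is the tensor product of
their images. So (K) gives $I^m(M^m)=V^{\otimes m}$. Classes of degree
one anticommute, so the $G$-invariant classes in this space are exactly
the elements of $W_G$.

By (T), $I^m(M^m/G)$ is identified with $j(H^m_c(M^m)^G)$. This equals
$I^m(M^m)^G=W_G$, since an invariant class $j(y)$ is also the image of
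the average of $y$ over $G$. Finally, $W_{S_m}$ is the space $\Lambda^mV$
of alternating tensors, which has dimension $\binom{2g}{m}$. \eop

\subsection{The signature as a corollary of Theorem~\ref{interior}}
\label{sec:sign}

We orient $Y=M^m/G$ so that the quotient map has degree $|G|$. For even
$m$, $\Sign(Y)$ is the signature of the form $\langle x\cup y,[Y]\rangle$
on $H^m_c(Y)$, which is Poincar\'e dual to the intersection form. For odd
$m$ it is zero by convention. The product $x\cup y$ depends only on
$j(x)$ and $j(y)$, so the form descends to $I^m(Y)$ with the same
signature. We shall write this signature as the trace of an involution,
as one does with the Hodge star, and use a standard identity.

\begin{lema}
\label{trace}
If $A$ is an endomorphism of $V\otimes\C$, then the trace of
$A^{\otimes m}$ on $W_G\otimes\C$ is
$Z(G;\tr A,-\tr A^2,\tr A^3,-\tr A^4,\ldots)$.
\end{lema}

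\noindent{\bf Proof:}
The operator $A^{\otimes m}$ commutes with the projection
$|G|^{-1}\sum_{\pi\in G}\sgn(\pi)\pi$ onto $W_G\otimes\C$. Expanding in a
basis gives $\tr(\pi A^{\otimes m})=\prod_c\tr A^{|c|}$, and
$\sgn(\pi)=\prod_c(-1)^{|c|-1}$. Now average over $G$. \eop

\noindent{\bf Proof of Corollary~\ref{sign}:}
If $m$ is odd, every permutation has a cycle of odd length, and both
sides of (\ref{sign-G}) vanish. Let $m=2n$. The cup product on $H^1_c(M)$
descends to a symplectic form $\omega$ on $V$. By Theorem~\ref{interior},
the form on $I^m(Y)$ is a positive multiple of the restriction to $W_G$
of
\[
B=(-1)^{m(m-1)/2}\,\omega^{\otimes m}=(-1)^n\omega^{\otimes m}.
\]
The sign comes from reordering classes of degree one.

Choose a symplectic basis $e_1,f_1,\ldots,e_g,f_g$ of $V$, with
$\omega(e_l,f_l)=1$, and put $Je_l=f_l$, $Jf_l=-e_l$. Then $\omega(x,Jy)$
is an inner product on $V$. The operator $T=(-1)^nJ^{\otimes m}$ is an
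involution preserving $W_G$, and $B(x,Ty)$ is the induced inner product
on $V^{\otimes m}$. Thus $B$ is positive definite on the $(+1)$-eigenspace
of $T$ and negative definite on the $(-1)$-eigenspace. It follows that
$\Sign(Y)=\tr(T|W_G)$.

Over $\C$ we have $T=A^{\otimes m}$ with $A=iJ$. Since $A^2=1$ and
$\tr A=0$, Lemma~\ref{trace} gives (\ref{sign-G}). For $G=S_{2n}$ the
trace in question is that of $\Lambda^{2n}A$, which is the coefficient of
$t^{2n}$ in $\det(1+tA)=(1-t^2)^g$. \eop

\subsection{Symmetric products which are not homeomorphic}
\label{sec:nonhomeo}

\noindent{\bf Proof of Theorem~\ref{main}:}
Both surfaces are homotopy equivalent to a wedge of $2g+k-1$ circles. A
homotopy can be applied to all $m$ points at once, so the symmetric
products are homotopy equivalent too. We may assume $g>g'$. Then
$1\leq m\leq 2g$, and therefore $\binom{2g}{m}>\binom{2g'}{m}$. By
(\ref{dim}) the symmetric products are not homeomorphic. For an example,
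take $M_{g,1}$ and $M_{g-1,3}$ with $g\geq m/2$. \eop

\subsection{Surfaces of small genus}
\label{sec:small}

For Theorem~\ref{gugnin} we follow Gugnin in using the class $w_2$.
However, we pull it back to the square of a surface. This makes it
unnecessary to know the integral or the mod~$2$ cohomology of the
symmetric product.

Recall that a homeomorphism of connected smooth manifolds, compact or
not, preserves $w_2$. Indeed, let $Y$ be such a manifold and $\Delta$ the
diagonal in $Y\times Y$. By the Thom isomorphism,
$H^*(Y\times Y,Y\times Y\setminus\Delta;\Z_2)$ is a free
$H^*(Y;\Z_2)$-module on its unique nonzero class $u$ of degree $\dim Y$.
Thom's formula $Sq^2u=w_2(Y)\,u$ then describes $w_2(Y)$ in purely
topological terms \cite[\S\S8, 11]{MS}.

Let $M=M_{g,k}$ and $m\geq 2$. A complex structure on $M_g$ makes
$X=SP^m(M)$ a complex manifold, whose charts are given by elementary
symmetric functions of local coordinates. Its class $w_2(X)$ is the
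mod~$2$ reduction of $c_1(X)$. Choose a symplectic basis
$\alpha_1,\beta_1,\ldots,\alpha_g,\beta_g$ of $H^1(M_g;\Z)$, with
$\alpha_l\beta_l=\mu$ the orientation class, and use the same letters for
the restrictions to $M$. If $\alpha\in H^1(M;\Z)$ is represented by
$f:M\to S^1$, let $\hat\alpha\in H^1(X;\Z)$ be represented by
$x_1+\cdots+x_m\mapsto f(x_1)\cdots f(x_m)$. The next proposition is a
weak form of Macdonald's formula \cite{Mac62b}. It can be proved directly
by the usual ramification argument.

\begin{prop}
\label{chern}
The class $c_1(X)+\sum_{l=1}^g\hat\alpha_l\hat\beta_l$ vanishes in real
cohomology.
\end{prop}

\noindent{\bf Proof:}
Let $q:M^m\to X$ be the quotient map, and let $p_r:M^m\to M$ and
$p_{rs}:M^m\to M^2$ be the projections. The Jacobian of the elementary
symmetric functions is, up to sign, the Vandermonde determinant. So the
Jacobian of $q$ vanishes exactly along the diagonals $x_r=x_s$, to first
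order on each. Since $H^2(M)=0$, we have $c_1(M^m)=0$, and hence
\[
q^*c_1(X)=\sum_{r<s}p_{rs}^*\delta,
\]
where $\delta\in H^2(M^2)$ is the class of the diagonal. The class of the
diagonal in $M_g\times M_g$ is
$\mu\times1+1\times\mu-\sum_l(\alpha_l\times\beta_l-\beta_l\times\alpha_l)$.
Restricting to $M^2$ kills the first two terms and gives $\delta$. On the
other hand, $q^*\hat\alpha=\sum_rp_r^*\alpha$ and $H^2(M)=0$, so
\[
q^*(\hat\alpha_l\hat\beta_l)=
\sum_{r<s}p_{rs}^*(\alpha_l\times\beta_l-\beta_l\times\alpha_l).
\]
Thus $q^*$ kills the class in question, and $q^*$ is injective by (T).
\eop

\noindent{\bf Proof of Theorem~\ref{gugnin}:}
Keep the notation above and put $X'=SP^m(M_{g',k'})$. Since $M$ is
homotopy equivalent to a finite graph, $H^2(M^2;\Z)$ is a finitely
generated free group, and
\[
H^2(M^2;\Z_2)=H^1(M;\Z_2)\otimes H^1(M;\Z_2).
\]
By the first fact, the relation of Proposition~\ref{chern}, for $X$ or
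for $X'$, holds over $\Z$ after pullback along any map from $M^2$, and
can then be reduced mod~$2$. By the second, each class in $H^2(M^2;\Z_2)$
is a matrix and has a rank.

Define $\varphi:M^2\to X$ by $\varphi(x,y)=x+y+(m-2)x_0$, where $x_0\in M$
is fixed. Then $\varphi^*\hat\alpha=\alpha\times1+1\times\alpha$, so
\[
\varphi^*w_2(X)=\sum_{l=1}^g(\alpha_l\times\beta_l+\beta_l\times\alpha_l).
\]
The classes $\alpha_l,\beta_l$ are linearly independent in $H^1(M;\Z_2)$,
so this matrix has rank $2g$.

For an arbitrary map $\psi:M^2\to X'$, the class $\psi^*w_2(X')$ is a sum
of $g'$ products of two classes of degree one. Each product has the form
\[
(a\times1+1\times b)(c\times1+1\times d)=a\times d+c\times b,
\]
so $\psi^*w_2(X')$ has rank at most $2g'$.

Now let $h:X\times\R^N\to X'\times\R^N$ be a homeomorphism, and let
$\psi(x,y)$ be the $X'$-component of $h(\varphi(x,y),0)$. Since $h$
preserves $w_2$, we have $\psi^*w_2(X')=\varphi^*w_2(X)$. Therefore
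$g\leq g'$, and by symmetry $g=g'$. \eop

\end{document}
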